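\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathscr R}
\newcommand{\EE}{\mathscr E}
\newcommand{\JJ}{\mathscr J}
\newcommand{\MM}{\mathscr M}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\sumst}{\sideset{}{^*}\sum}

\begin{document}

\title[Proposition $(1+a)$ with few exceptions]
{Proposition $(1+a)$ on the Goldbach Conjecture, with polylogarithmically many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu interpolate between Chen's theorem and the Goldbach Conjecture by asking whether a large even $N$ equals $p+rq$, with $p,q$ prime, $r$ prime or $1$, and $r\le q^{a-1}$. For all large $N$ this is known when $a\ge1.699998$. We treat every $a>1$ at the cost of very few exceptions. All but $O((\log X)^7(\log\log X)^2)$ even $N\le X$ have the form $p+rq$ with three primes and $r\ll(\log N)^4\log\log N$.

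This follows from an asymptotic formula. Outside a set of $N$ whose size is polynomial in $R$ and $\log X$, the Hardy--Littlewood formula for $N=p+rq$ holds for almost every individual prime $r\in(R,2R]$, with a mean error that saves $R^{1/2}$ up to logarithms. The same results hold for $p+h=rq$. The only deep input is the recently proved Generalized Riemann Hypothesis. We do not remove the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{The binary Goldbach Conjecture}
Goldbach's problem is to write each even $N\ge4$ as a sum of two primes. According to Hardy and Littlewood \cite{HL23}, the number of ways should be asymptotic to $2C(N)N/\log^2N$, where
\[
C(N)=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big)\prod_{\substack{p\mid N\\ p>2}}\frac{p-1}{p-2}>0.66 .
\]
Chen \cite{Chen} proved that a large even $N$ is a prime plus a product of at most two primes. Li and Liu \cite{LL} proposed to measure the remaining distance to the conjecture by the size of the smaller factor.

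\medskip
\noindent{\bf Proposition $(1+a)$.} {\it Let $1\le a\le2$. For each large even $N$ the equation
\begin{equation}\label{eq:1a}
N=p+rq,\qquad r\le q^{a-1},
\end{equation}
has a solution with $p,q$ prime and $r$ prime or equal to $1$.}
\medskip

The endpoints $a=2$ and $a=1$ are Chen's theorem and the Goldbach Conjecture for large $N$. Li and Liu obtained $a=1.9$, and $a=1.4$ under a weighted Elliott--Halberstam hypothesis. The first exponent was then lowered to
\[
1.74816865,\quad 1.73808,\quad 1.70845,\quad 1.699998
\]
by Chan, Su--ChatGPT, Zhu, and Guo--Li--Luo--Shen--Yan; see the introduction of \cite{GLLSY}.

For smaller $a$, let $E_a(X)$ be the number of even $N\le X$ for which \eqref{eq:1a} has no solution. Clearly $E_a(X)\le E_1(X)$. Hardy and Littlewood \cite{HL24} deduced $E_1(X)\ll X^{1/2+\varepsilon}$ from the Generalized Riemann Hypothesis (GRH), and Montgomery and Vaughan \cite{MV75} obtained a power saving without it. The exponents
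\[
0.72,\quad 0.7,\quad 7/12,\quad 1/2
\]
are due, up to $\varepsilon$, to Pintz \cite{Pintz}, Zhao \cite{Zhao}, Pintz--Alth\"ofer \cite{PA} and H.~Li--Z.~Liu \cite{LiLiu2}. Using GRH, the exponent has lately been brought down to $29/225$, as reported in \cite[\S4.4]{Our}. For $a<1.699998$ we have found no smaller bound for $E_a(X)$ in the literature.

GRH for Dirichlet $L$-functions has recently been proved by Alp\"oge and Claude, with a machine-checked proof; see \cite{AC,BLiu} and \cite[\S1]{Our}. We use it throughout, but only by way of the classical Lemmas \ref{PNT} and \ref{Prachar}. A reader who prefers may take it as a standing hypothesis.

Our first theorem replaces the power of $X$ by a power of $\log X$, for all $a>1$ at once.

\begin{theorem}\label{Goldbach}
There is an absolute constant $A$ with the following property. All but $O\big((\log X)^7(\log\log X)^2\big)$ even integers $N\le X$ can be written as
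\[
N=p+rq,\qquad r\le A(\log N)^4\log\log N,\qquad q>N^{9/10},
\]
with $p,q,r$ prime, in $\gg C(N)N/(\log^2N\log\log N)$ ways. In particular, for every $a>1$,
\[
E_a(X)\ll_a(\log X)^7(\log\log X)^2 .
\]
\end{theorem}

Here $N-p$ has exactly two prime factors. The parity obstruction prevents a sieve from detecting such numbers on its own.

\subsection{The Twin Prime Conjecture}
The companion statement in \cite{LL}, Proposition $(1-a)$, concerns $p+2=rq$. For a general even shift we prove the following.

\begin{theorem}\label{Twin}
There is an absolute constant $A$ such that, for all but $O\big((\log X)^6(\log\log X)^2\big)$ even $h$ with $0<h\le X$, the equation
\[
p+h=rq,\qquad r\le A(\log X)^4\log\log X,\qquad X<p<8X,
\]
has $\gg C(h)X/(\log^2X\log\log X)$ solutions in primes $p,q,r$.
\end{theorem}

\subsection{Asymptotic formulae}
For a fixed $r$, the equation $N=p+rq$ is a binary problem of the same kind as Goldbach's. Our main result evaluates the number of its solutions for almost every $r$ separately.

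Let $X$ be large, and let $R$ be an integer with $10\le R\le X^{1/20}$. Put
\[
L=\log X,\qquad Y=\frac X{8R},\qquad \RR=\{r\text{ prime}:R<r\le2R\},\qquad P=|\RR|\asymp\frac R{\log R}.
\]
For $r\in\RR$ define
\[
D_r(N)=\sum_{Y<n\le2Y}\Lambda(n)\Lambda(N-rn),\qquad
T_r(h)=\sum_{Y<n\le2Y}\Lambda(n)\Lambda(rn-h).
\]
For even $m\ne0$ the singular series is
\[
\Sg_r(m)=2C(m)\,\frac{r-1}{r-2}\quad\text{if }r\nmid m,\qquad \Sg_r(m)=0\quad\text{if }r\mid m .
\]
We measure the failure of the Hardy--Littlewood formula by
\[
\rho(N)=\frac1{PY}\sum_{r\in\RR}\big|D_r(N)-\Sg_r(N)Y\big|,\qquad
\rho'(h)=\frac1{PY}\sum_{r\in\RR}\big|T_r(h)-\Sg_r(h)Y\big| .
\]

\begin{theorem}\label{Main}
For every set $\EE$ of $K\ge1$ even integers in $(X,2X]$,
\begin{equation}\label{eq:main}
\frac1K\sum_{N\in\EE}\rho(N)\ll(\log R)^{1/2}\Big(\frac{LR^{1/2}}{K^{1/2}}+\frac{L^2}{R^{1/2}}\Big).
\end{equation}
Consequently there is an absolute constant $A_0$ such that, whenever $\delta\ge A_0L^2(\log R/R)^{1/2}$,
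\begin{equation}\label{eq:count}
\big|\{N\in(X,2X]:\ 2\mid N,\ \rho(N)\ge\delta\}\big|\ll\delta^{-2}L^2R\log R .
\end{equation}
Both statements also hold for $\rho'(h)$, with $h$ even and $0<h\le X/16$.
\end{theorem}

No structure is assumed of $\EE$. The error term may be taken to be a power of $X$. For instance, $\delta=L^3R^{-1/2}$ in \eqref{eq:count} gives
\[
\frac1P\sum_{r\in\RR}\big|D_r(N)-\Sg_r(N)Y\big|\le\frac{L^3Y}{R^{1/2}}
\]
for all but $O(R^2)$ even $N\in(X,2X]$. With $R$ a small power of $X$, this is a power saving outside a set of size $X^\varepsilon$.

\subsection{Related results}
The closest earlier work we know is that of Evans \cite{Evans}, where the shift runs through a whole interval of length $H$. She evaluates the correlation of two products of two primes for almost all shifts when $H\ge(\log X)^{19+\varepsilon}$, and that of a prime with such a product when $H\ge X^{1/6+\varepsilon}$. Her work does not use GRH. It builds on the use of a small prime factor by Matom\"aki and Radziwi{\l\l} \cite{MR} and by Matom\"aki, Radziwi{\l\l} and Tao \cite{MRT}. For a fixed shift, the parity obstruction has been broken in \cite{OAI,LWW}, for shifted primes that are free to have many prime factors.

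Several ingredients of our proof are borrowed. Cauchy's inequality for a bilinear form with one very short prime variable is the device of Daboussi, K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite{BSZ}. Exponential sums over an exceptional set were used by Br\"udern, Kawada and Wooley \cite{BKW}. The approximation $\Lambda_Q$ is Heath-Brown's \cite{HB}.

The additional idea is the weight in Proposition \ref{Weighted}. It turns an average over an arbitrary set of shifts into an average over short arithmetic progressions, where GRH applies.

\subsection{Outline of the paper}
Known results are quoted in \S\ref{sec2}. In \S\ref{sec3} we estimate the variance of $\Lambda-\Lambda_Q$ in short progressions and compute the main term. The weighted inequality occupies \S\ref{sec4}. Theorem \ref{Main} is proved in \S\ref{sec5}, and Theorems \ref{Goldbach} and \ref{Twin} in \S\ref{sec6}. In \S\ref{sec7} we explain where the method stops.

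\medskip
\noindent{\bf Notation.}
The symbols $X,R,L,Y,\RR,P$ keep the meanings given above, and $Q=X^{1/10}$. In \S\S\ref{sec2}--\ref{sec3} the letter $q$ denotes an arbitrary modulus. A star restricts a sum to reduced residues. We write $e(t)=e^{2\pi it}$ and $c_q(n)=\sum^*_{b\bmod q}e(bn/q)$, and $\|t\|$ is the distance from $t$ to $\Z$. For a finitely supported $f:\Z\to\C$ we put
\[
\widehat f(\theta)=\sum_xf(x)e(x\theta),\qquad
\|f\|_2^2=\sum_x|f(x)|^2,
\]
and, for integers $k$ and $H\ge1$,
\[
V_f(k;H)=\frac1H\sum_{x\in\Z}\Big|\sum_{j=1}^Hf(x+jk)\Big|^2 .
\]
Note that $V_f(-k;H)=V_f(k;H)$. Implied constants are absolute, apart from an indicated subscript or a dependence on $\varepsilon$.

\section{Preliminary lemmas}\label{sec2}

The first lemma is the dual form of the additive large sieve \cite[\S7.3]{IK}.

\begin{lemma}\label{LS}
For an interval $\JJ$ of length $Z$ and complex numbers $\gamma(b,q)$,
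\[
\sum_{x\in\JJ}\Big|\sum_{q\le Q}\ \sumst_{b\bmod q}\gamma(b,q)e(bx/q)\Big|^2
\ll(Z+Q^2)\sum_{q\le Q}\ \sumst_{b\bmod q}|\gamma(b,q)|^2 .
\]
\end{lemma}

The next two lemmas are consequences of GRH. As usual, $\psi(y;q,b)$ is the sum of $\Lambda(n)$ over $n\le y$ with $n\equiv b\bmod q$. For Lemma \ref{PNT} see \cite[Chapter 13]{MV07}. Lemma \ref{Prachar} is Prachar's theorem \cite{Prachar}; see also \cite[\S1]{GY}.

\begin{lemma}\label{PNT}
For $y\ge2$ and $(b,q)=1$,
\[
\psi(y;q,b)=\frac y{\varphi(q)}+O\big(y^{1/2}\log^2(qy)\big).
\]
\end{lemma}

\begin{lemma}\label{Prachar}
For $x\ge2$ and $1\le q\le h\le x$,
\[
\sumst_{b\bmod q}\int_x^{2x}\Big(\psi(y+h;q,b)-\psi(y;q,b)-\frac h{\varphi(q)}\Big)^2dy\ll hx\log^2(qx).
\]
\end{lemma}

\section{Equidistribution of primes}\label{sec3}

For $n\in\Z$ let
\[
\Lambda_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q(n).
\]
Let $\omega$ be the continuous function that equals $1$ on $[1/16,2]$, vanishes outside $[1/32,3]$, and is linear on the two remaining intervals. Its Lipschitz constant is $32$. We put
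\begin{equation}\label{eq:F}
F(x)=\omega(x/X)\big(\Lambda(x)-\Lambda_Q(x)\big),\qquad H=4R .
\end{equation}

\subsection{Variance in short progressions}

\begin{lemma}\label{Variance}
We have $V_F(0;H)\ll RXL$, and
\[
V_F(k;H)\ll XL^2\qquad\text{for }0<|k|\le\frac X{64H}.
\]
\end{lemma}

\begin{proof}
Chebyshev's bound and Lemma \ref{LS} give
\[
\|F\|_2^2\ll XL+X\sum_{q\le Q}\frac1{\varphi(q)}\ll XL .
\]
This proves the first claim, since $V_F(0;H)=H\|F\|_2^2$.

Now let $1\le k\le X/(64H)$. Only $x$ in $\JJ=[X/64,3X]$ contribute to $V_F(k;H)$. For a function $g$ and $1\le J\le H$, write
\[
\mathcal N_J(g)=\sum_{x\in\JJ}\Big|\sum_{j=1}^Jg(x+jk)\Big|^2 .
\]
Consecutive values of $\omega((x+jk)/X)$ differ by at most $32k/X\le1/(2H)$. Partial summation in $j$ and Minkowski's inequality therefore give
\[
HV_F(k;H)\ll\max_{J\le H}\mathcal N_J(\Lambda-\Lambda_Q).
\]
So it is enough to prove that $\mathcal N_J(\Lambda-\Lambda_Q)\ll JXL^2$.

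By multiplicativity,
\[
\frac k{\varphi(k)}\mathbf 1_{(n,k)=1}=\sum_{q\mid k}\frac{\mu(q)}{\varphi(q)}c_q(n).
\]
Hence $\Lambda-\Lambda_Q=g_1+g_2-g_3$, where
\[
g_1=\Lambda-\frac k{\varphi(k)}\mathbf 1_{(\cdot,k)=1},\qquad
g_2=\sum_{\substack{q\mid k\\ q>Q}}\frac{\mu(q)}{\varphi(q)}c_q,\qquad
g_3=\sum_{\substack{q\nmid k\\ q\le Q}}\frac{\mu(q)}{\varphi(q)}c_q .
\]

\emph{The function $g_1$.} If $(x,k)=1$, then for every real $y\in[x,x+k)$,
\[
\sum_{j=1}^Jg_1(x+jk)=\psi(y+Jk;k,x)-\psi(y;k,x)-\frac{Jk}{\varphi(k)} .
\]
We square and average over $y$. The intervals $[x,x+k)$ belonging to one residue class are disjoint, so these $x$ contribute at most
\[
\frac1k\sumst_{b\bmod k}\int_{X/64}^{4X}\Big(\psi(y+Jk;k,b)-\psi(y;k,b)-\frac{Jk}{\varphi(k)}\Big)^2dy .
\]
Since $k\le Jk\le X/64$, Lemma \ref{Prachar} on eight dyadic intervals bounds this by $O(JXL^2)$. By Cauchy's inequality, the $x$ with $(x,k)>1$ contribute at most
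\[
J^2\sum_{\substack{n\le4X\\ (n,k)>1}}\Lambda(n)^2\ll J^2L\sum_{p\mid k}\log p\ll J^2L^2 .
\]
Thus $\mathcal N_J(g_1)\ll JXL^2$.

\emph{The function $g_2$.} It has period $k$. From $\sum_{x\bmod q}c_q(x)^2=q\varphi(q)$ we get $\sum_{x\in\JJ}c_q(x)^2\ll X\varphi(q)$ for $q\le X$. With $\tau$ the divisor function, Minkowski's inequality gives
\[
\mathcal N_J(g_2)\ll J^2X\Big(\sum_{\substack{q\mid k\\ q>Q}}\varphi(q)^{-1/2}\Big)^2
\ll\frac{J^2X\tau(k)^2L}Q\ll JX,
\]
because $J\le4X^{1/20}$ and $Q=X^{1/10}$.

\emph{The function $g_3$.} Let $\Delta(t)=\sum_{j\le J}e(jt)$. By Lemma \ref{LS},
\[
\mathcal N_J(g_3)\ll X\sum_{\substack{q\nmid k\\ q\le Q}}\frac1{\varphi(q)^2}\ \sumst_{b\bmod q}|\Delta(bk/q)|^2 .
\]
Put $q'=q/(q,k)>1$. Modulo $1$, each fraction $bk/q$ in the inner sum equals $u/q'$ for some $1\le u<q'$, and each $u$ occurs at most $q/q'$ times. The inner sum is therefore at most
\[
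\frac q{q'}\sum_{u=1}^{q'-1}\min\big(J^2,\|u/q'\|^{-2}\big)\ll Jq .
\]
Hence $\mathcal N_J(g_3)\ll JX\sum_{q\le Q}q/\varphi(q)^2\ll JXL$. The three bounds together prove the lemma.
\end{proof}

\subsection{The main term}

\begin{lemma}\label{MainTerm}
Let $r\in\RR$, and let $m$ be even with $0<m\le2X$. Then
\[
\sum_{Y<n\le2Y}\Lambda(n)\Lambda_Q(m-rn)=\Sg_r(m)Y+O(YR^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $q\le Q$. We sort $n$ into residue classes and apply Lemma \ref{PNT}. Using $|c_q|\le\varphi(q)$, and noting that the $n$ with $(n,q)>1$ carry total weight $O(L^2)$, we find
\[
\sum_{Y<n\le2Y}\Lambda(n)c_q(m-rn)=\frac Y{\varphi(q)}\sumst_{b\bmod q}c_q(m-rb)+O\big(\varphi(q)^2X^{1/2}L^2\big).
\]
Opening the Ramanujan sum shows that $\sum^*_bc_q(m-rb)=c_q(m)c_q(r)$. So the sum in the lemma equals
\[
Y\sum_{q\le Q}\frac{\mu(q)c_q(m)c_q(r)}{\varphi(q)^2}+O(X^{7/10}L^2).
\]
The error is acceptable, since $YR^{-1/2}\gg X^{37/40}$.

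For squarefree $q$ we have $|c_q(m)|\le(q,m)$ and $|c_q(r)|\le r$. Completing the series therefore changes it by
\[
\ll R\sum_{q>Q}\frac{(q,m)}{q^{2-\varepsilon}}\ll R\,\tau(m)\,Q^{-1+\varepsilon}\ll X^{-1/20+2\varepsilon}\ll R^{-1/2},
\]
on taking $\varepsilon=1/100$. The complete series is
\[
\prod_p\Big(1-\frac{c_p(m)c_p(r)}{(p-1)^2}\Big).
\]
For $p\ne r$ the factor is $p/(p-1)$ if $p\mid m$, and $1-(p-1)^{-2}$ otherwise. For $p=r$ it is $0$ if $r\mid m$, and $r/(r-1)$ otherwise. The product is thus $\Sg_r(m)$.
\end{proof}

\section{A weighted inequality}\label{sec4}

\subsection{From arbitrary sets to progressions}
The following inequality involves no primes. The absolute value on its left is inside both outer sums, which is what lets us treat each multiplier separately.

\begin{proposition}\label{Weighted}
Let $f,\beta:\Z\to\C$ be finitely supported, and let $\EE\subset\Z$ be finite. Let $H$ be a positive integer and $\MM$ a set of integers in $[1,H/2]$. Then
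\[
\Big(\sum_{r\in\MM}\sum_{N\in\EE}\Big|\sum_n\beta(n)f(N-rn)\Big|\Big)^2
\le2\|\beta\|_2^2\sum_{r\in\MM}\sum_{\substack{N,N'\in\EE\\ r\mid N-N'}}V_f\Big(\frac{N-N'}r;H\Big).
\]
\end{proposition}

\begin{proof}
Call the left side $S^2$. Choose numbers $c(N,r)$ of modulus $1$ that remove the absolute values, and put
\[
B_r(\theta)=\sum_{N\in\EE}c(N,r)e(-N\theta).
\]
By orthogonality,
\begin{equation}\label{eq:S}
S=\sum_{r\in\MM}\int_0^1B_r(\theta)\,\widehat\beta(r\theta)\,\widehat f(\theta)\,d\theta .
\end{equation}

We now define the weight. Let
\[
W_r(\phi)=\frac1r\sum_{b\bmod r}\Big|B_r\Big(\frac{\phi+b}r\Big)\Big|^2,\qquad
W(\phi)=\sum_{r\in\MM}W_r(\phi).
\]
These functions are nonnegative and have period $1$. Expanding the square gives
\begin{equation}\label{eq:W}
W(\phi)=\sum_{r\in\MM}\sum_{\substack{N,N'\in\EE\\ r\mid N-N'}}c(N,r)\overline{c(N',r)}\,
e\Big(-\frac{N-N'}r\,\phi\Big).
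\end{equation}
For any continuous $\Phi$ of period $1$, the substitution $\phi=r\theta$ gives
\begin{equation}\label{eq:push}
\int_0^1|B_r(\theta)|^2\Phi(r\theta)\,d\theta=\int_0^1W_r(\phi)\Phi(\phi)\,d\phi .
\end{equation}

Let $\eta>0$. Cauchy's inequality in \eqref{eq:S}, with the weight $W(r\theta)+\eta$, gives $S^2\le I_1I_2$, where
\[
I_1=\sum_{r\in\MM}\int_0^1\frac{|B_r(\theta)|^2|\widehat\beta(r\theta)|^2}{W(r\theta)+\eta}\,d\theta,\qquad
I_2=\sum_{r\in\MM}\int_0^1\big(W(r\theta)+\eta\big)|\widehat f(\theta)|^2\,d\theta .
\]
By \eqref{eq:push} and Parseval's identity,
\[
I_1=\int_0^1\frac{W(\phi)}{W(\phi)+\eta}\,|\widehat\beta(\phi)|^2\,d\phi\le\|\beta\|_2^2 .
\]
Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:afterCS}
S^2\le\|\beta\|_2^2\int_0^1\sum_{r\in\MM}W(r\theta)\,|\widehat f(\theta)|^2\,d\theta .
\end{equation}

Since $W\ge0$, we may extend the sum over $\MM$ to a whole interval. Let
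\[
\mathcal F(t)=\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)e(jt)=\frac1H\Big|\sum_{j=1}^He(jt)\Big|^2
\]
be the Fej\'er kernel. Its coefficients are at least $1/2$ on $\MM$. Hence, by \eqref{eq:W} and $\mathcal F\ge0$,
\[
\sum_{r\in\MM}W(r\theta)\le2\sum_{|j|<H}\Big(1-\frac{|j|}H\Big)W(j\theta)
\le2\sum_{r\in\MM}\sum_{\substack{N,N'\in\EE\\ r\mid N-N'}}\mathcal F\Big(\frac{N-N'}r\,\theta\Big).
\]
Parseval's identity gives $\int_0^1\mathcal F(k\theta)|\widehat f(\theta)|^2d\theta=V_f(k;H)$ for every integer $k$. Substituting in \eqref{eq:afterCS} completes the proof.
\end{proof}

\subsection{A bilinear estimate for the primes}

\begin{proposition}\label{TypeII}
Let $F$ be as in \eqref{eq:F}, and let $\EE$ be a set of $K$ integers in an interval of length $X$. For every finitely supported $\beta:\Z\to\C$,
\[
\sum_{r\in\RR}\sum_{N\in\EE}\Big|\sum_n\beta(n)F(N-rn)\Big|
\ll\|\beta\|_2\,(XL)^{1/2}\Big(PKR+\frac{K^2L^2}{\log R}\Big)^{1/2}.
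\]
\end{proposition}

\begin{proof}
After cutting $\EE$ into $O(1)$ pieces, we may assume that its diameter is at most $X/256$. We apply Proposition \ref{Weighted} with $f=F$, $\MM=\RR$ and $H=4R$. Every integer $k=(N-N')/r$ that occurs satisfies
\[
|k|\le\frac X{256R}=\frac X{64H},
\]
so Lemma \ref{Variance} applies to it.

There are $PK$ terms with $N=N'$, and each is $O(RXL)$. If $N\ne N'$, then $0<|N-N'|\le X$, so $N-N'$ has at most $L/\log R$ prime factors in $\RR$. There are thus at most $K^2L/\log R$ further terms, and each is $O(XL^2)$. Adding the two contributions gives the result.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec5}

\subsection{The Goldbach equation}
Let $\beta(n)=\Lambda(n)$ for $Y<n\le2Y$, and $\beta(n)=0$ otherwise. Then $\|\beta\|_2^2\ll YL$. On the support of $\beta$ we have $X/8<rn\le X/2$ for every $r\in\RR$. So for $X<N\le2X$ the number $N-rn$ lies in $(X/2,2X)$, where $F=\Lambda-\Lambda_Q$. By Lemma \ref{MainTerm},
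\[
D_r(N)-\Sg_r(N)Y=\sum_n\beta(n)F(N-rn)+O(YR^{-1/2}).
\]
We sum the absolute values over $r\in\RR$ and $N\in\EE$ and use Proposition \ref{TypeII}. Since $X=8RY$,
\begin{align*}
\frac1K\sum_{N\in\EE}\rho(N)
&\ll\frac{LR^{1/2}}{PK}\Big(PKR+\frac{K^2L^2}{\log R}\Big)^{1/2}+R^{-1/2}\\
&\ll L\Big(\frac{R\log R}K+\frac{L^2\log R}R\Big)^{1/2}.
\end{align*}
This is \eqref{eq:main}.

To deduce \eqref{eq:count}, let $A_0$ be twice the implied constant in \eqref{eq:main}. Let $\EE$ be the set counted in \eqref{eq:count}, which we may assume to be nonempty. Then
\[
\delta\le\frac{A_0}2\,L\Big(\frac{R\log R}K\Big)^{1/2}+\frac{A_0}2\,L^2\Big(\frac{\log R}R\Big)^{1/2}.
\]
The last term is at most $\delta/2$. Therefore $K\le A_0^2\,\delta^{-2}L^2R\log R$.

\subsection{The shifted equation}
For $0<h\le X/16$ the number $rn-h$ lies in $(X/16,X/2)$, where again $F=\Lambda-\Lambda_Q$. As $\Lambda_Q$ is an even function, Lemma \ref{MainTerm} gives
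\[
T_r(h)-\Sg_r(h)Y=\sum_n\beta(-n)F(-h-rn)+O(YR^{-1/2}).
\]
We apply Proposition \ref{TypeII} to the set $-\EE$ and the sequence $n\mapsto\beta(-n)$. The rest of the argument is unchanged, with $A_0$ enlarged if necessary. This proves Theorem \ref{Main}. \qed

\section{Proofs of Theorems \ref{Goldbach} and \ref{Twin}}\label{sec6}

\subsection{Proof of Theorem \ref{Goldbach}}
In Theorem \ref{Main} we take
\[
R=\big\lceil20A_0^2L^4\log L\big\rceil,\qquad \delta=\tfrac12 .
\]
For large $X$ we have $\log R\le5\log L$, so this $\delta$ is admissible. By \eqref{eq:count}, all but $O(L^6(\log L)^2)$ even $N\in(X,2X]$ satisfy $\rho(N)<1/2$.

Fix such an $N$. At most $\log N/\log R\le P/10$ primes of $\RR$ divide $N$, and $\Sg_r(N)\ge2C(N)$ for the others. Since $C(N)>0.66$,
\[
\sum_{r\in\RR}D_r(N)\ge\big(1.8\,C(N)-0.5\big)PY\ge C(N)PY .
\]
The terms in which $n$ or $N-rn$ is a proper prime power contribute $O(PX^{1/2}L^2)=o(PY)$. Each remaining term has weight $O(L^2)$. So the number of triples of primes $(p,q,r)$ with $N=p+rq$, $r\in\RR$ and $Y<q\le2Y$ is
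\[
\gg\frac{C(N)PY}{L^2}\gg\frac{C(N)N}{\log^2N\log\log N}.
\]
For large $X$ all of them satisfy
\[
r\le60A_0^2(\log N)^4\log\log N,\qquad q>N^{9/10}.
\]
Summing the number of exceptions over the $O(\log X)$ dyadic intervals below $X$ proves the first assertion. For fixed $a>1$ and large $N$, these two inequalities imply $r\le q^{a-1}$. This gives the bound for $E_a(X)$. \qed

\subsection{Proof of Theorem \ref{Twin}}
We use the second form of Theorem \ref{Main}, with $16X$ in place of $X$ and the corresponding choice of $R$ and $\delta$. All even $h\le X$ are then covered at once, and $\rho'(h)<1/2$ for all but $O(L^6(\log L)^2)$ of them. For each remaining $h$, the argument above gives
\[
\gg\frac{C(h)X}{\log^2X\log\log X}
\]
solutions of $p+h=rq$ in primes with $r\in\RR$ and $2X<rq\le8X$. These satisfy $X<p<8X$ and $r\ll L^4\log L$. \qed

\section{Further remarks}\label{sec7}

\subsection{What is not proved}
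We have not proved Proposition $(1+a)$ for every large $N$ for any new value of $a$, and Theorem \ref{Twin} says nothing about the particular shift $h=2$. The obstacle is the diagonal $N=N'$ in Proposition \ref{Weighted}. It contributes the term $L(R/K)^{1/2}$ to \eqref{eq:main}, so the estimate is empty unless $K$ exceeds $RL^2$.

Nor do we obtain a bound for $E_1(X)$. The saving comes from the number of multipliers, and it disappears when $r=1$ is the only one.

\subsection{Where does the exponent $7$ come from?}
The off-diagonal terms force $R$ to exceed $L^4$. One logarithm comes from $\|\beta\|_2^2$, which reflects the density of the primes $q$. Two come from Lemma \ref{Prachar}. The fourth allows for the possibility that most differences $N-N'$ have nearly the largest possible number of prime factors in $\RR$.

The diagonal then requires $K$ to exceed $RL^2$, which accounts for two more logarithms. The seventh is the number of dyadic intervals. We have no reason to think that the exponent $7$ is the limit of the method.

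\end{document}
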